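\documentclass[twocolumn,10pt,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Heavy flavour Langevin dynamics with the full statistics of the chromo-electromagnetic field fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluctuations of the chromo-electromagnetic field change the momentum of a heavy quark in the quark-gluon plasma. At relativistic velocities these changes are non-Gaussian and violate the Einstein relation, so the usual Langevin equation cannot both describe them and reach equilibrium. We show that a Langevin equation can do both if its diffusion tensor is itself a random process. The Einstein relation then holds at every instant, and equilibrium is exact at finite quark mass. One auxiliary variable reproduces any drag force $F$ and diffusion coefficients $\kappa_L,\kappa_T$ with $\kappa_L>2TF/v$. The hard-scattering kernel of leading-order QCD is exactly a superposition of such Langevin steps. In strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills plasma, two auxiliary variables reproduce all cumulants of the momentum transfer, at every velocity, to the order in the coupling at which they are known. We bound the resulting error in the eikonal nuclear modification factor ($R_{AA}$) in a hydrodynamic background. We also prove that memory is necessary at strong coupling: no Boltzmann equation, or other Markov process in the momentum alone, has these cumulants.
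\end{abstract}

\maketitle

\section{Introduction}

Collisions of heavy nuclei at RHIC and the LHC produce a quark-gluon plasma (QGP), and charm and bottom quarks are among its best probes. They are created early, and their mass $M$ is much larger than the temperature $T$. Their motion is commonly simulated by a Langevin equation on a hydrodynamic background and tested against the nuclear modification factor $R_{AA}$~\cite{MT,Review}.

The chromo-electromagnetic field that acts on the quark fluctuates. Chakraborty, Mustafa and Thoma calculated the mean energy that the quark gains from these fluctuations~\cite{CMT}. Sheikh and Ahammed included this gain in a Langevin simulation with viscous hydrodynamics and found a significant effect on $R_{AA}$ at low transverse momentum~\cite{SA}. Their noise is Gaussian, with its strength tied to the drag force $F$ by the Einstein relation, $\kappa_L=2TF/v$.

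Field theory violates this relation at nonzero velocity $v$, both at weak~\cite{MT} and at strong coupling~\cite{Gubser}. A standard Langevin simulation must therefore give up either the calculated $\kappa_L$ or equilibrium. The reason is now understood. Rajagopal, Scheihing-Hitschfeld and Wiedemann obtained the whole momentum transfer distribution in strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills (SYM) theory~\cite{RSW1}, and showed that equilibration involves all of its cumulants~\cite{RSW2}. Du Plessis and Scheihing-Hitschfeld obtained the distribution in QCD at order $g^4$~\cite{DS}.

These works replace the Langevin equation by a Kolmogorov equation, whose equilibrium is established at leading order in $T/M$. It has been solved for isotropic distributions in a static plasma~\cite{RSW3}. At weak coupling it can be cast as a Boltzmann equation~\cite{DS}, and a recent proposal adds non-Gaussian kicks to the Langevin step by a Metropolis-Hastings method~\cite{MH}. To our knowledge, no continuous-time stochastic equation has been shown to have the strongly coupled cumulants together with exact equilibrium.

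In this article we construct such an equation. It keeps Gaussian noise and the Einstein relation, but lets the diffusion tensor fluctuate. We derive this tensor from the field-theory results, and we prove that at strong coupling independent kicks cannot replace it. All results are analytic.

A random diffusion coefficient, in particular the square of an Ornstein-Uhlenbeck process, is a known device in soft matter and finance~\cite{DD}. Our estimates use standard small-noise methods~\cite{FW}, and the quadratic bounds in our construction resemble those for currents in Markov processes~\cite{Ging}. What is new is the matching to the heavy quark kernels and the proof that memory is needed.

Section~\ref{s2} describes the dynamics and the field-theory input. Section~\ref{s3} states and derives the results, and Sec.~\ref{s4} summarizes them.

\section{Langevin Equation for Heavy Flavour Diffusion}
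\label{s2}

We introduce in turn the dynamics (\ref{s21}), its transport coefficients (\ref{s22}), the field fluctuations to be reproduced (\ref{s23}) and the evolving medium (\ref{s24}).

\subsection{Langevin dynamics}
\label{s21}

Let $E=\sqrt{p^2+M^2}$, $\bm v=\bm p/E$ and $\gamma=E/M$. The quark carries an auxiliary variable $\theta$ with one or two components. In the rest frame of the medium, and in It\^o form,
\begin{align}
dp_i&=\Big(-\frac{D_{ij}v_j}{T}+\frac{\partial D_{ij}}{\partial p_j}\Big)dt+\big(\sqrt{2D\,dt}\,\rho\big)_i ,\label{dp}\\
d\theta&=-\omega\theta\,dt+\sqrt{2\omega\,dt}\,\rho' .\label{dth}
\end{align}
Here $\rho$ and $\rho'$ are independent standard Gaussian noises. The tensor $D(\theta,\bm p)$ has eigenvalues $D_L$ along $\bm p$ and $D_T$ across it. We take $D$ and the rate $\omega(p)$ to be smooth and positive, with finite averages under
\begin{equation}
f_{\rm eq}\propto \exp\left(-E/T-|\theta|^2/2\right).\label{feq}
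\end{equation}
For scalar $D$ independent of $\theta$, Eq.~(\ref{dp}) is the post-point scheme used in Ref.~\cite{SA}.

The generator of Eqs.~(\ref{dp}) and (\ref{dth}) is
\begin{equation}
f_{\rm eq}^{-1}\left[\nabla_p\cdot f_{\rm eq}D\nabla_p+\nabla_\theta\cdot f_{\rm eq}\,\omega\nabla_\theta\right].
\end{equation}
It is symmetric with respect to $f_{\rm eq}$, so detailed balance is exact for every $M$. Since $D$ and $\omega$ have finite averages, the Dirichlet form of a cutoff function $\chi(\bm p/n,\theta/n)$ vanishes as $n\to\infty$. The process is thus recurrent. Being elliptic, it converges to $f_{\rm eq}$ from any initial state~\cite{FOT}.

It\^o's formula gives the mean energy change at given $\bm p$ and $\theta$,
\begin{equation}
\frac{dE}{dt}=-\frac{v^2D_L}{T}+\frac1{p^2}\frac{\partial}{\partial p}\left(p^2vD_L\right).
\end{equation}
The second term is a gain from fluctuations, equal to $3D_L/M$ at $p=0$. With the leading-log coefficient $2D_L=(C_Fg^2Tm_D^2/6\pi)\ln(T/m_D)$~\cite{MT}, this is the $v\to0$ limit of the gain in Refs.~\cite{CMT,SA}. We therefore add no separate gain term.

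\subsection{Transport coefficients}
\label{s22}

Transport coefficients are defined for $M\to\infty$ at fixed $\bm v$. If $\bm k$ is the momentum lost in time $t$, all of them are contained in the kernel
\begin{equation}
\Lambda(\bm x)=\lim_{t\to\infty}t^{-1}\ln\langle e^{\bm x\cdot\bm k}\rangle ,
\end{equation}
which is $-TK$ in the notation of Ref.~\cite{RSW2}. Its derivatives at $\bm x=0$ are the cumulants per unit time, starting with $F$, $\kappa_L$ and $\kappa_T$. We shall use the variables
\begin{equation}
\bm X=\bm v+2T\bm x,\qquad y=\tfrac12\left(X_L^2-v^2,\;X_T^2\right).
\end{equation}

In this limit the term $\partial D_{ij}/\partial p_j$ drops out of Eq.~(\ref{dp}). For a given history of $\theta$ the transfer is Gaussian, so
\begin{equation}
\langle e^{\bm x\cdot\bm k}\rangle=\Big\langle\exp\int dt\;\bm x\cdot D\Big(\bm x+\frac{\bm v}{T}\Big)\Big\rangle_\theta .\label{FK}
\end{equation}
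The integrand equals $(D_Ly_1+D_Ty_2)/2T^2$. We write $\Lambda_\omega$ for the kernel of this process. Expanding Eq.~(\ref{FK}) to second order gives $F=v\langle D_L\rangle/T$, $\kappa_T=2\langle D_T\rangle$ and
\begin{equation}
\kappa_L=\frac{2TF}{v}+\frac{2v^2}{T^2}\int_0^\infty dt\,\langle\delta D_L(t)\,\delta D_L(0)\rangle .\label{GK}
\end{equation}
A fluctuating drag thus adds to the longitudinal broadening. This is how the averaged coefficients can violate a relation that holds at each instant.

\subsection{Chromo-electromagnetic field fluctuations}
\label{s23}

At order $g^4$ the QCD kernel has a soft and a hard part~\cite{MT,DS}. The soft part comes from screened field fluctuations with $k\ll T$. It is Gaussian and obeys the Einstein relation, so it corresponds to a constant tensor $D_{\rm soft}$. The hard part comes from tree-level scattering of massless partons, $q\bm n\to q'\bm n'$, where $\bm n,\bm n'$ are unit vectors. We separate the two parts at a scattering angle $\vartheta_0$ with $g\ll\vartheta_0\ll1$. The non-Gaussian terms dropped below this angle vanish with $\vartheta_0$.

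Energy conservation gives $q(1-\bm v\cdot\bm n)=q'(1-\bm v\cdot\bm n')\equiv\epsilon$, so that $\bm k=\epsilon\bm b$ with
\begin{equation}
\bm b=\frac{\bm n'}{1-\bm v\cdot\bm n'}-\frac{\bm n}{1-\bm v\cdot\bm n}.
\end{equation}
The cross section scales as $\epsilon^{-2}$ and the phase space as $\epsilon^2d\epsilon$. Their product is $d\epsilon\,dW$, where $dW(\bm n,\bm n')$ is a positive symmetric measure independent of $\epsilon$. The statistical factor is $f(q)[1\pm f(q')]=e^{\bm v\cdot\bm k/2T}B(\epsilon)$. For gluons
\begin{equation}
B^{-1}=4\sinh(q/2T)\sinh(q'/2T),
\end{equation}
and for quarks $\sinh$ is replaced by $\cosh$. Symmetrizing in $\bm n\leftrightarrow\bm n'$, with a sum over species understood,
\begin{equation}
\Lambda_{\rm hard}=\!\int\! dW\!\!\int_0^\infty\!\! d\epsilon\,B\Big[\cosh\frac{\bm X\cdot\bm k}{2T}-\cosh\frac{\bm v\cdot\bm k}{2T}\Big].\label{hard}
\end{equation}

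At large 't Hooft coupling $\lambda$, the SYM result is $P(\bm k)\propto e^{-\sqrt\lambda Tt\tilde S(\bm C)}$~\cite{RSW1}, where
\begin{equation}
\bm C=\frac{\bm k}{2T\Gamma t},\qquad \Gamma=\frac{\pi\sqrt\lambda\,T}{4}.
\end{equation}
The function $\tilde S$ is given in terms of an Appell function in Eqs.~(2.3) and (2.4) of Ref.~\cite{RSW3}. Euler's integral for it, in the variable $r=z^{-4}-1$, reads
\begin{equation}
\tilde S=\int_{r_-}^{r_+}\!dr\frac{\sqrt{(r-r_-)(r_+-r)}}{4\gamma\, r(1+r)^{3/4}}+\frac{\pi v}{4}\left(|C_L|-C_L\right).\label{Sin}
\end{equation}
Here $r_\pm$ are the roots of $r^2-\alpha r+\beta$, with $a_0=\gamma^2v^2$ and
\begin{equation}
\alpha=a_0+C_L^2+\gamma^2C_T^2,\qquad\beta=a_0C_L^2 .\label{ab}
\end{equation}

We need a different form of Eq.~(\ref{Sin}). Let $\langle\cdot\rangle_s$ denote the average over $0<s<1$ with weight $s^{-1/4}(1-s)^{-3/4}/\sqrt2\pi$. Then $(1+r)^{-3/4}=\langle(1+rs)^{-1}\rangle_s$. Insert this in Eq.~(\ref{Sin}), split into partial fractions, and use
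\begin{equation*}
\int_{r_-}^{r_+}\!\frac{dr}{\pi}\frac{\sqrt{(r-r_-)(r_+-r)}}{r+c}=c+\frac\alpha2-\sqrt{c^2+\alpha c+\beta}
\end{equation*}
at $c=0$ and $c=1/s$. The result is $\tilde S=(\pi/4)(G/\gamma-vC_L)$, with
\begin{equation}
G=\Big\langle\frac{U-1}{s}\Big\rangle_s,\qquad U=\sqrt{1+\alpha s+\beta s^2}.\label{G}
\end{equation}
The kernel is the Legendre transform
\begin{equation}
\Lambda=\Gamma\sup_{\bm C}\left[\bm X\cdot\bm C-G/\gamma\right].\label{Lam}
\end{equation}
As $U^2$ is a positive constant plus a positive definite quadratic form in $\bm C$, the function $G$ is strictly convex in $\bm C$. The supremum is attained at a unique point for every $\bm X$ in the open set $\mathcal X=\{\nabla_CG/\gamma:\bm C\in\mathbb R^3\}$. This set contains $\bm X=\bm v$, where $\bm C=\gamma\bm v$.

\subsection{Hydrodynamic background and $R_{AA}$}
\label{s24}

In an evolving medium, Eqs.~(\ref{dp}) and (\ref{dth}) are applied in the rest frame of each fluid cell, and $\theta$ is unchanged by the boosts.

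For analytic statements about the quark $R_{AA}$ we use the eikonal approximation. The laboratory velocity is held fixed, and the initial spectrum is replaced by its local exponential form, $f_0(\bm p+\bm k)=f_0(\bm p)e^{\bm x_{\rm lab}\cdot\bm k}$. For a given production point, $R_{AA}=\langle e^{\bm x_{\rm lab}\cdot\bm k}\rangle$. Each transfer satisfies $k^0=\bm v\cdot\bm k$, so its boost is a linear map of $\bm k$. Hence $R_{AA}$ is given by Eq.~(\ref{FK}), where $t$ is the fluid-frame time and $T$, $\bm v$, $\bm x$ are known functions of $t$ along the path.

\section{Results and Discussions}
\label{s3}

\textit{Result 1: drag and diffusion.} Let $F$, $\kappa_L$ and $\kappa_T$ be given, with $\kappa_L>2TF/v$ for $v>0$. Take one variable $\theta$, any $0<\xi<1$, and
\begin{gather}
(D_L,D_T)=(1-\xi+\xi\theta^2)\Big(\frac{TF}{v},\frac{\kappa_T}{2}\Big),\nonumber\\
\omega=\frac{2\xi^2F^2}{\kappa_L-2TF/v}.\label{simple}
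\end{gather}
The process then has exactly these three coefficients. It has the equilibrium (\ref{feq}) whenever Eq.~(\ref{simple}) meets the regularity conditions of Sec.~\ref{s21}.

Indeed, $\langle\theta^2\rangle=1$ and the covariance of $\theta^2$ is $2e^{-2\omega t}$, so the last term of Eq.~(\ref{GK}) is $2\xi^2F^2/\omega$. That term is never negative, so the range of $\kappa_L$ cannot be extended below the Einstein value.

Both theories lie in this range. In Eq.~(\ref{hard}), the integrand of $\kappa_L-2TF/v$ is proportional to $k_L^2(\cosh\zeta-\zeta^{-1}\sinh\zeta)\geq0$, with $\zeta=vk_L/2T$. At strong coupling $v\kappa_L/2TF=\gamma^{3/2}$~\cite{Gubser}, which gives the regular rate $\omega=2\Gamma\xi^2\gamma v^2/(\gamma^{3/2}-1)$.

\medskip
\textit{Result 2: all cumulants at weak coupling.} There is a positive measure $\nu$ on positive semidefinite matrices $A$ of rank one such that
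\begin{equation}
\Lambda_{\rm hard}=\int\nu(dA)\left[e^{\bm x\cdot A(\bm x+\bm v/T)}-1\right].\label{sub}
\end{equation}
By Eq.~(\ref{FK}), the order-$g^4$ kernel is therefore that of Eq.~(\ref{dp}) with $D(t)=D_{\rm soft}+\sum_jA_j\delta(t-t_j)$. The impulses $A_j$ form a Poisson process of intensity $\nu$, and take the place of Eq.~(\ref{dth}).

To derive this, use the product formulas for $\sinh$ and $\cosh$. They express $B$ as a product of factors $(1+c\epsilon^2)^{-1}$ with $c>0$, times a positive multiple of $\epsilon^{-2}$ for gluons. Each factor is the Laplace transform in $\epsilon^2$ of a positive measure, and so is the product. Since $B$ vanishes at infinity, we can write
\begin{equation}
B(\epsilon)=\int_0^\infty\mu(d\sigma)\frac{e^{-\epsilon^2/4\sigma}}{\sqrt{\pi\sigma}},\qquad\mu\geq0 .
\end{equation}
The $\epsilon$ integral in Eq.~(\ref{hard}) is now Gaussian and gives $e^{\sigma(\bm X\cdot\bm b)^2/4T^2}-e^{\sigma(\bm v\cdot\bm b)^2/4T^2}$. This is Eq.~(\ref{sub}), with $A=\sigma\bm b\bm b^{\mathsf T}$ and $\nu=e^{\sigma(\bm v\cdot\bm b)^2/4T^2}\mu(d\sigma)\,dW$.

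\medskip
\textit{Result 3: all cumulants at strong coupling.} Let $\theta$ have two components and let $0<\omega\leq\Gamma$ be constant. The tensor $D$ defined by Eqs.~(\ref{dJ}), (\ref{u}) and (\ref{D}) below is positive and real-analytic for all $\theta$ and $\bm p$, and has the equilibrium (\ref{feq}). For $0\leq v<1$ and $\bm X\in\mathcal X$,
\begin{equation}
-c\,\omega\leq\Lambda_\omega-\Lambda\leq\omega ,\label{main}
\end{equation}
where $c$ depends only on $\bm X$ and $\bm v$ and is locally bounded. Every cumulant of order $n$ per unit time, including the mixed ones, differs from its SYM value by $O(\omega T^n)$.

The SYM cumulants are of order $\Gamma T^n$. For $\omega\sim T$ the relative error is thus $O(1/\sqrt\lambda)$, the order already neglected in Eq.~(\ref{Sin}). The derivation has four steps.

(i) \textit{The kernel is a maximum of Langevin kernels.} Regard $G$ as a function of $(\alpha,\beta)$ on the convex set $\Omega$ where $U^2>0$ for all $0\leq s\leq1$. Its Hessian, $-\frac14\langle sU^{-3}(1,s)^{\mathsf T}(1,s)\rangle_s$, is negative definite. For $0<m_1<m_0$ define
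\begin{equation}
h(m)=\max_{\overline\Omega}\left[G-\tfrac12(\alpha m_0+\beta m_1)\right].\label{h}
\end{equation}
The maximum exists because $G$ grows at most like $(|\alpha|+|\beta|)^{1/2}$, while $\alpha m_0+\beta m_1$ grows linearly along the unbounded directions of $\Omega$. (These have $\alpha\geq0$ and $\alpha+\beta\geq0$.) It is not on the boundary: there $U^2$ vanishes at $s=1$ or has a double zero, so $\partial_\alpha G=\langle1/2U\rangle_s=\infty$. Therefore
\begin{equation}
m_0=\langle1/U\rangle_s,\qquad m_1=\langle s/U\rangle_s
\end{equation}
is an analytic diffeomorphism from $\Omega$ onto the cone $0<m_1<m_0$. The function $h$ has a positive definite Hessian, and $\nabla h=-(\alpha,\beta)/2$. It diverges at the edges $m_1=0$ and $m_1=m_0$, as one sees from Eq.~(\ref{h}) with $\alpha=0$, $\beta\to\infty$ and with $\alpha=-\beta\to\infty$.

Set $\ell=m_0+a_0m_1$ and
\begin{gather}
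d=(d_L,d_T)=\Big(\frac\gamma\ell,\frac1{\gamma m_0}\Big),\nonumber\\
\gamma J=h+\frac{a_0}{2}\Big(m_0-\frac1\ell\Big).\label{dJ}
\end{gather}
Inverting Eq.~(\ref{h}) and inserting Eq.~(\ref{ab}) gives
\begin{equation}
\frac G\gamma=\min_m\Big[\frac{C_L^2}{2d_L}+\frac{C_T^2}{2d_T}+\frac{v^2d_L}{2}+J\Big].
\end{equation}
We put this in Eq.~(\ref{Lam}) and take the supremum over $\bm C$ first:
\begin{equation}
\Lambda=\Gamma\max_m\left[d\cdot y-J\right],\qquad\bm X\in\mathcal X.\label{var}
\end{equation}

(ii) \textit{Coordinates in which $J$ is quadratic.} At fixed $\ell$, $J$ is strictly convex in $m_1$ and diverges at both ends of its range. Its derivative is $(a_0\alpha-\beta-a_0^2)/2\gamma$. At the minimum, which we call $m_1^*(\ell)$, we thus have $U^2=(1+a_0s)(1+as)$ for some $a>-1$. Along this curve
\begin{equation}
\ell(a)=\Big\langle\sqrt{\frac{1+a_0s}{1+as}}\Big\rangle_s
\end{equation}
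decreases from $\infty$ to $0$, and $\ell(a_0)=1$. The minimum value $J_1(\ell)$ satisfies $J_1(1)=0$, and
\begin{gather}
\frac{dJ_1}{d\ell}=\frac{a_0-a\ell^2}{2\gamma\ell^2},\label{J1}\\
\frac{d(a\ell^2)}{da}=\ell\,\Big\langle\frac{(1+a_0s)^{1/2}}{(1+as)^{3/2}}\Big\rangle_s>0 .\label{mono}
\end{gather}
So the only critical point of $J_1$ is a nondegenerate minimum at $\ell=1$. Equation~(\ref{J1}) also shows that $J_1\to\infty$ as $\ell\to0$ and as $\ell\to\infty$. It follows that
\begin{align}
u_1&=\mathrm{sgn}(1-\ell)\sqrt{2J_1},\nonumber\\
u_2&=\mathrm{sgn}(m_1-m_1^*)\sqrt{2(J-J_1)}\label{u}
\end{align}
is an analytic diffeomorphism from the cone onto $\mathbb R^2$, with $J=|u|^2/2$. We define
\begin{equation}
(D_L,D_T)=2T^2\Gamma\,d\big(u=\theta/\sqrt N\big),\quad N=\frac{2\Gamma}{\omega}.\label{D}
\end{equation}
All these maps are analytic in $a_0$, and $d_L-d_T=a_0(m_0-m_1)/(\gamma m_0\ell)$ is proportional to $v^2$. The tensor is therefore analytic at $\bm p=0$ as well.

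To bound its growth, use Eq.~(\ref{var}) at the point $\bm X$ that corresponds to $C_L=\gamma$, $C_T=0$. There $a=a_0+1$ and $X_L=\ell\leq1$, so $\Lambda\leq\Gamma\gamma$. Equation~(\ref{mono}) gives $y_1\geq[2\gamma^2(1+\gamma^2)^2]^{-1}$. Hence
\begin{equation}
0<d_T\leq d_L\leq2\gamma^2(1+\gamma^2)^2\left(\gamma+|u|^2/2\right),\label{growth}
\end{equation}
and the conditions of Sec.~\ref{s21} hold.

(iii) \textit{The bound on the kernel.} By Eq.~(\ref{FK}), $\Lambda_\omega$ is the top eigenvalue of $\omega(\Delta_\theta-\theta\cdot\nabla_\theta)+\Gamma d\cdot y$. Conjugation with $e^{-|\theta|^2/4}$ turns this operator into
\begin{equation}
\omega\Delta_\theta+\omega+\Gamma\left[d(u)\cdot y-|u|^2/2\right].\label{Sch}
\end{equation}
The bracket tends to $-\infty$ at large $u$, so the spectrum is discrete. To see this, choose $\bm X'\in\mathcal X$ and $\eta>0$ with $y\leq(1-\eta)y'$ in each component. By Eq.~(\ref{var}) the bracket is then at most a constant minus $\eta|u|^2/2$.

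The maximum of the bracket is $\Lambda/\Gamma$, attained at a point $u_*$. Since $\Delta_\theta\leq0$, the upper bound in Eq.~(\ref{main}) follows. For the lower bound, take a fixed trial function supported in the unit disc about $\theta=\sqrt Nu_*$. Its kinetic term is $O(\omega)$. On its support the bracket is within $O(1/N)$ of the maximum, which costs $O(\Gamma/N)=O(\omega)$.

(iv) \textit{The cumulants.} By Eq.~(\ref{growth}), the eigenvalue is analytic near $y=0$, and the cumulants are determined by its Rayleigh-Schr\"odinger coefficients. Each coefficient is a power of $N$ times a finite sum of Gaussian averages of products of $d$ and reduced Ornstein-Uhlenbeck resolvents. These resolvents are bounded on $L^q$ for $1<q<\infty$~\cite{Nualart}. Cutting $d$ off smoothly outside $|u|\leq1$ changes it by a function whose $L^q$ norms are exponentially small in $N$. By H\"older's inequality, we may thus assume that all derivatives of $d$ are bounded.

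Write the eigenfunction of the original operator as $e^{N\phi(u)}$. Then
\begin{equation}
2\left[N^{-1}\Delta\phi-u\cdot\nabla\phi+|\nabla\phi|^2\right]+d\cdot y=\Lambda_\omega/\Gamma .\label{HJ}
\end{equation}
Expand in powers of $y$, labelled by a multi-index $j$. At each order there is a source $\psi_j$, which is a component of $d$ or a sum of products of the lower $\nabla\phi_i$. The coefficient of $\Lambda_\omega/\Gamma$ is $\langle\psi_j(\rho/\sqrt N)\rangle$, and Mehler's formula gives
\begin{equation*}
\nabla\phi_j=\int_0^\infty\frac{d\tau}{2}e^{-\tau}\Big\langle\nabla\psi_j\Big(e^{-\tau}u+\rho\sqrt{\tfrac{1-e^{-2\tau}}{N}}\Big)\Big\rangle ,
\end{equation*}
where $\rho$ is a standard Gaussian vector. By induction, all these quantities and their $u$ derivatives are bounded, and lie within $O(1/N)$ of their values at $N=\infty$.

At $N=\infty$, evaluate Eq.~(\ref{HJ}) and its gradient at the point where $\nabla\phi=u/2$. The gradient gives $\nabla(d\cdot y)=u$, and the equation itself gives the value $d\cdot y-|u|^2/2$. For small $y$ this critical value is the maximum in Eq.~(\ref{var}), by Eq.~(\ref{growth}). This proves Result 3.

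As a check, at $u=0$ we have $d=(\gamma,\gamma^{1/2})$, and Eqs.~(\ref{J1}) and (\ref{mono}) give $(\partial d_L/\partial u_1)^2=(\gamma^{5/2}-\gamma)/v^2$. To leading order, Eq.~(\ref{GK}) becomes
\begin{equation}
\kappa_L=\pi\sqrt\lambda\,T^3\left[\gamma+(\gamma^{5/2}-\gamma)\right].
\end{equation}
The first term is the Einstein value, and the fluctuating drag supplies exactly the remainder of the known result~\cite{Gubser}.

\medskip
\textit{Result 4: nuclear modification factor.} Take the process of Result 3 with $\omega\propto T$, so that $N$ is constant. Consider a path of duration $t_f$ through any smooth hydrodynamic background, with $\bm X(t)\in\mathcal X$ throughout and with $\theta$ initially in equilibrium. In the eikonal approximation,
\begin{equation}
-c\int\omega\,dt-\frac{N\mathcal B}{4}\leq\ln R_{AA}-\int\Lambda\,dt\leq\int\omega\,dt ,\label{RAA}
\end{equation}
where $\mathcal B=|u_*(0)|^2+|u_*(t_f)|^2+\int dt\,|\dot u_*|^2/\omega$ and $c$ is independent of $N$.

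For the upper bound, note that the generators at all times are self-adjoint on the same Gaussian $L^2$ space. The norm of the evolution is then at most $\exp\int\Lambda_\omega dt$, and Eq.~(\ref{main}) applies.

For the lower bound, shift the path of $\theta$ by $\sqrt Nu_*(t)$. By Girsanov's formula, the relative entropy of the shifted process is
\begin{equation*}
\frac N2|u_*(0)|^2+N\!\int\! dt\frac{|\dot u_*+\omega u_*|^2}{4\omega}=\int\! dt\,\frac{\Gamma|u_*|^2}{2}+\frac{N\mathcal B}{4}.
\end{equation*}
By Jensen's inequality, $\ln R_{AA}$ is at least the shifted mean of $\int\Gamma d\cdot y\,dt$ minus this entropy. The shifted mean of $d$ is $d(u_*)+O(1/N)$, by smoothness and Eq.~(\ref{growth}). Equation~(\ref{var}) then gives Eq.~(\ref{RAA}).

If the background varies on the scale $t_f$, the errors relative to $\Gamma t_f$ are $O(\omega/\Gamma)$ and $O(1/\omega t_f)$. Freezing $\theta=0$ would give the ordinary Langevin equation with the Einstein relation imposed on the drag. The fluctuations of $\theta$ therefore carry the additional survivor bias found in Ref.~\cite{RSW3} for a static plasma.

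\medskip
\textit{Result 5: memory is necessary at strong coupling.} Fix $0\leq v<1$. For no $t>0$ is there a random variable whose cumulants are $t$ times the longitudinal cumulants of Eq.~(\ref{Lam}).

To prove this, set $C_T=0$, $C=C_L>0$ and $z=C^{-2}$. The stationarity condition in Eq.~(\ref{Lam}) reads
\begin{equation}
X(z)=c_0\int_0^1|\Phi_z(s)|\,ds,\qquad c_0=\frac{1}{\sqrt2\pi\gamma},
\end{equation}
where, with principal branches,
\begin{equation}
\Phi_z(s)=\frac{(1+a_0s)^{1/2}}{(-s)^{3/4}(1-s)^{3/4}(1+z/s)^{1/2}} .
\end{equation}
The longitudinal kernel is real-analytic for $|X|<X_m\equiv X(0)$, and $d\Lambda/dX=\Gamma C$.

The difference $\Phi_z-\Phi_0$ is analytic in the upper half plane and is $O(s^{-2})$ at infinity. Its integral along the real axis therefore vanishes. For $0<z<1/a_0$, the ratio $\mathrm{Im}\,\Phi_z(s+i0)/|\Phi_z|$ equals $-1$ for $s>1$ and $1/\sqrt2$ for $0<s<1$. It equals $1$ for $-z<s<0$ and for $s<-1/a_0$, and vanishes elsewhere. The imaginary part of the integral thus gives
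\begin{equation}
X(z)=X_m-\sqrt2\,\mathcal P(z)-\sqrt2\,\mathcal Q(z),\label{split}
\end{equation}
with
\begin{align*}
\frac{\mathcal P}{c_0}&=\int_1^\infty\!\!(|\Phi_0|-|\Phi_z|)ds+\int_{-\infty}^{-1/a_0}\!\!\!(|\Phi_z|-|\Phi_0|)ds,\\
\frac{\mathcal Q}{c_0}&=z^{1/4}\int_0^1\frac{(1-a_0z\tau)^{1/2}\,d\tau}{\tau^{1/4}(1-\tau)^{1/2}(1+z\tau)^{3/4}} .
\end{align*}
For $v=0$ we read $1/a_0=\infty$. Both functions are positive, and $\mathcal P$ increases from $\mathcal P(0)=0$. Moreover, $\mathcal P$ and $\mathcal Q/z^{1/4}$ are analytic near every point of $[0,1/a_0)$.

Consequently $X$ is an analytic function of $w=z^{1/4}$ near $w=0$, with a nonzero derivative there. It continues along the ray $w=-iz^{1/4}$, $0<z<1/a_0$, where it takes the values
\begin{align}
\tilde X(z)&=X_m-\sqrt2\,\mathcal P+i\sqrt2\,\mathcal Q\nonumber\\
&=X(z)+\sqrt2\,(1+i)\,\mathcal Q .\label{curve}
\end{align}
The two forms show that $0<\mathrm{Re}\,\tilde X<X_m$.

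At the end of the ray, $\delta=z^{-1/2}-\gamma v$ tends to zero and $\tilde X$ tends to a point $X_*$ with $0\leq\mathrm{Re}\,X_*<X_m$. For $v>0$, the derivative of $\mathcal Q$ diverges logarithmically at $z=1/a_0$, because of the region $\tau\to1$, whereas $X(z)$ is regular. For $v=0$, we have $\mathcal Q\asymp z^{-1/2}\ln z$, $X(z)=O(z^{-1/2})$ and $X_*=0$. In both cases
\begin{equation}
|\tilde X-X_*|\asymp\delta\ln(1/\delta).\label{log}
\end{equation}

Now suppose that the random variable existed. Its moment generating function would equal $e^{t\Lambda}$ near $x=0$. Such a function is analytic in the whole vertical strip over any real interval along which it can be continued~\cite{Lukacs}. Hence $Z(X)=\Gamma^{-1}d\Lambda/dX$ would be meromorphic in $|\mathrm{Re}\,X|<X_m$.

For small $w>0$ we have $Z(X(w))=w^{-2}$. Near $w=0$, the region with $\mathrm{Re}\,X<X_m$ is connected and contains the start of the ray. The identity therefore continues along the ray, giving $Z(\tilde X)=-\gamma v-\delta$. So $Z$ is regular at $X_*$, and $\delta\asymp|\tilde X-X_*|^n$ for an integer $n\geq1$. This contradicts Eq.~(\ref{log}), and proves Result 5.

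The obstruction persists in the limit $\lambda\to\infty$. Consider any scheme whose kicks, at fixed velocity, are independent and identically distributed over steps $\Delta t$, with $\Gamma\Delta t$ bounded. This includes every continuous-time Markov process in $\bm p$ alone, such as a Boltzmann equation or a Langevin equation with jumps. Suppose that its cumulants, in units of $\Gamma T^n$, converged to the SYM values. Sum the kicks over a time $t$ such that $\Gamma t$ has a finite positive limit along a subsequence. All moments of $k_L/T$ then converge, and limits of moments are the moments of a probability law. That law is excluded by Result 5.

A memory time, or a time step, much longer than $1/\Gamma$ is thus necessary. Result 3 shows that such a memory time is also sufficient.

\medskip
We close with the limitations of these results. We have performed no simulation and make no comparison with data. The field-theory kernels are known only for $M\to\infty$, so our finite-mass terms are one completion that respects equilibrium, and are not derived from QCD. Result 2 is a fixed-velocity statement and does not include radiation. Results 3 and 4 are useful when $\omega$ is well below $\Gamma$ and well above both $F/p$ and the expansion rate. This window is narrow at realistic couplings, where the exact matching of Result 1 is the safer choice. Result 5 does not say how closely a memoryless scheme can approximate the kernel. Finally, $\theta$ is an effective variable, which we have not identified with a particular mode of the plasma.

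\section{Summary and Conclusions}
\label{s4}

We have extended the Langevin description of heavy quarks from the mean effect of the chromo-electromagnetic field fluctuations to their full statistics. The extension consists of a fluctuating diffusion tensor that obeys the Einstein relation at each instant, and it keeps the Boltzmann-J\"uttner distribution exact at finite mass.

With one auxiliary variable, the calculated drag and both diffusion coefficients can be used together. At weak coupling the hard collisions are exactly Langevin steps of random size. At strong coupling two auxiliary variables reproduce every cumulant and the eikonal $R_{AA}$ with controlled errors, which no memoryless process in the momentum can do for the cumulants. An existing Langevin code can adopt the smooth versions of this dynamics by evolving Eq.~(\ref{dth}) for each quark and inserting Eq.~(\ref{simple}) or Eq.~(\ref{D}) in Eq.~(\ref{dp}).

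\end{document}
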